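\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\bar\Phi}
\newcommand{\QED}{\hfill$Q.E.D.$\bigskip}
\allowdisplaybreaks

\begin{document}
\title{Exact Critical Values When a Regressor is Randomly Assigned}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-sample inference on the coefficient of a regressor that is assigned by fair coin flips, or by any independent symmetric draws, when nothing is assumed about the regression errors or the controls. We show that the null-imposed $t$-statistic exceeds $\sqrt5\approx2.236$ in absolute value with probability at most 5\%, for every sample size and every dependence structure, and that no smaller constant has this property. The exact critical values at the 10\% and 20\% levels are $2$ and $\sqrt3$, and the worst-case size of the usual $1.96$ rule is exactly $1/8$. These results settle, at those levels, the problem of distribution-free critical values for Student's statistic under symmetry, which goes back to Efron (1969). They follow from a new inequality that bounds the tail of a weighted sum of random signs by that of a random walk with a fractional number of steps. The same constants apply to group-level assignment with any number of groups of any sizes.

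\bigskip\noindent JEL Classification: C12, C14, C21

\noindent\textit{Keywords:} Finite-Sample Inference; Randomized Control Trial; Rademacher Sum
\end{abstract}

\section{Introduction}

Empirical researchers usually call a coefficient significant when its $t$-statistic exceeds $1.96$. Chetverikov, Hahn, Liao and Santos (2023) showed that this practice is robust when the regressor is randomly assigned and independent of the errors: the textbook standard error remains valid under general dependence in the errors. Their justification is asymptotic, and it requires moment bounds and laws of large numbers for errors whose dependence the researcher does not know. These conditions can fail if, for example, outcomes are heavy tailed or a few groups dominate the sample. In this paper we drop them all and ask which critical value random assignment justifies by itself.

Our first main result is an inequality. Let $\xi_i$ be independent fair signs, and let
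\begin{equation}\label{S}
S\equiv\sum_i a_i\xi_i,\qquad a_1\geq a_2\geq\dots\geq0,\qquad \sum_i a_i^2=1,
\end{equation}
be a finite sum. Under a mild side condition, if the $r-1$ largest weights add up to less than $x$, then $\PP(S\geq x)$ is at most $0.002$ plus an explicit interpolation of the probability that a simple random walk with $r^2/x^2$ steps ends at or above $r$.

Our second main result uses this inequality to determine the critical values exactly. For all weights,
\[
\PP(|S|>\sqrt5)\leq0.05,\qquad \PP(|S|>2)\leq0.10,\qquad \PP(|S|>\sqrt3)\leq0.20,\qquad \PP(|S|\geq1.96)\leq\tfrac18,
\]
and the constants $\sqrt5$, $2$, $\sqrt3$ and $1/8$ cannot be lowered. Under symmetric assignment the null-imposed $t$-statistic is conditionally a sum of the form \eqref{S}. We thus obtain a closed-form 95\% confidence interval that is valid in every sample, with arbitrary errors and any number of controls. In large samples it is 14\% longer than the textbook interval. We also extend these conclusions to regressors assigned at a group level.

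The asymptotic irrelevance of error dependence under random assignment is also studied by Barrios et al.\ (2012), Abadie et al.\ (2023), Zhang et al.\ (2025) and Hounyo and Hwang (2026). Exact randomization tests based on null-imposed residuals are well known; see Rosenbaum (2002). Our result says that $\sqrt5$ is the largest 5\% critical value that such a test can ever produce, so significance can be read from the reported statistic alone. Bakirov and Sz\'ekely (2006) and Ibragimov and M\"uller (2010) obtain finite-sample critical values for independent normal observations with unequal variances.

Efron (1969) reduced Student's test under symmetry to the sums \eqref{S}. Bounds were then given by Eaton (1970), Edelman (1990), Dufour and Hallin (1993), Pinelis (1994, 2007, 2012) and Bobkov, G\"otze and Houdr\'e (2001). At the 5\% level the best bound we know of is that of Bentkus and Dzindzalieta (2015), which gives the critical value $2.415$ and a size of at most $0.159$ for the $1.96$ rule. Keller and Klein (2022) found the worst-case tail just above one standard deviation by proving Tomaszewski's conjecture.

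The values that we obtain are the ones predicted by Edelman's conjecture that equal weights are always least favorable. That conjecture is false (Zhubr, 2012; Pinelis, 2015). Edelman (2025) announces a version of it for mid-tail probabilities and lists $2$ and $\sqrt5$ as consequences. His argument, however, requires the point masses of $S$ to decrease away from zero, which fails for unequal weights. The announced statement also conflicts with an example of Zhubr and Pinelis: the nine weights $(4,3,\dots,3)/\sqrt{88}$ have a larger tail than any equal weights at all thresholds slightly below $\sqrt{5.5}$. To our knowledge, ours is the first proof that these critical values are valid.

Our induction on the largest weight follows Bobkov, G\"otze and Houdr\'e (2001), and conditioning on several large weights is used by Keller and Klein (2022) and Dvo\v r\'ak and Klein (2022). A fractional number of steps appears in a bound on $\mathbb E|S|$ in arXiv:2612.24787 (Lemma A.1). What is new here is the induction on the integer $r$ and the comparison function that goes with it.

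The results have limits. They concern a strongly exogenous regressor, which in an experiment means constant treatment effects, and they require symmetric assignment. At the 1\% level we can only place the critical value between $2.71$ and $2.87$.

\textit{Outline.} Section 2 explains the main ideas. Section 3 states the results, and Section 4 treats group-level assignment. Proofs are in the Appendix.

\textit{Notation.} We write $\phi$ and $\G$ for the standard normal density and upper tail, $z_+\equiv\max(z,0)$ for the positive part of a bracketed expression, and $\delta\equiv0.00198$, $c\equiv2.37$. Lists of weights are padded with zeros when needed.

\section{Intuition}

\subsection{Reduction to Random Signs}

Consider $y_i=d_i\beta+\varepsilon_i$, where the $d_i$ are fair signs independent of the errors. Given the errors, $\sum_id_i\varepsilon_i/(\sum_i\varepsilon_i^2)^{1/2}$ has the form \eqref{S}. Dependence and heavy tails matter only through the weights, so a critical value is valid for all errors if and only if it is valid for all weights.

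Suppose that five errors of equal magnitude dominate the sample. Their signs all agree with those of the regressor, or all disagree, with probability $1/16>0.05$, and the statistic is then $\pm\sqrt5$. Hence no critical value below $\sqrt5$ can work. The difficulty is to show that no other weights are worse. Normal approximations do not suffice, because the worst cases have only a few large weights.

\subsection{A Random Walk with a Fractional Number of Steps}

Suppose that at least $r$ weights are needed to reach $x$. Equal weights of size $x/r$ just manage this, and there would have to be $N=r^2/x^2$ of them. This suggests comparing $S$ with a random walk of $N$ steps, although $N$ need not be an integer.

The comparison is stable under conditioning on the largest sign. If that sign is positive, at least $r-1$ further weights are needed. If it is negative, at least $r+1$ are needed. When $a_1=x/r$, this is Pascal's recursion. We show that a larger $a_1$ can only help, and that if $a_1$ is smaller we may increase $r$. The last step fails far in the tail, which is why the bound includes the constant $\delta$.

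At $x=\sqrt5$ and $r=8$ the walk has $12.8$ steps and tail probability $0.0230$, which leaves just enough room for $\delta$. If only six or seven weights are needed, they carry most of the variance, and we condition on all of them.

\section{Main Theory}

\subsection{A Tail Inequality}

For an integer $r\geq1$, define
\begin{gather*}
B_r(N)\equiv\frac12-\frac1\pi\int_0^{\pi/2}\cos^N t\,\frac{\sin((r-1)t)}{\sin t}\,dt,\\
f_r(N)\equiv\frac12\int_{N-1}^{N+1}B_r(z)\,dz,\qquad V_r(x)\equiv f_r(r^2/x^2).
\end{gather*}
For $N>r-2$, $B_r(N)$ is the incomplete beta function $I_{1/2}(\frac{N+r}2,\frac{N-r}2+1)$. If $N-r$ is a nonnegative even integer, it equals $\PP(\xi_1+\dots+\xi_N\geq r)$.

We call $r\geq2$ \emph{admissible} for $(S,x)$ if
\begin{equation}\label{adm}
a_1+\dots+a_{r-1}<x\qquad\text{and}\qquad (r-2)\min(a_1,1/x)\leq x .
\end{equation}
By the Cauchy--Schwarz inequality, $r$ is admissible for all weights when $r-1<x^2$. Set $X_2^2\equiv4/3$, $X_3^2\equiv9/3.04$ and $X_r^2\equiv r^2/(r-1)$ for $r\geq4$.

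\begin{theorem}\label{T1}
Let $S$ be as in \eqref{S}.
(i) If $r$ is admissible for $(S,x)$, then $\PP(S\geq x)\leq W_r(x)\equiv V_r(\min(x,X_r))+\delta$.
(ii) If $x>\sqrt6$, then $\PP(S\geq x)\leq c\,\G(x)$.
\end{theorem}

Part (i) is close to an equality for equal weights. With nine equal weights and $x=7/3$, the probability is $0.0195$ and the bound is $0.0216$. Unlike a Berry--Esseen bound, its error does not grow with the largest weight.

\subsection{Critical Values}

We now consider the regression
\[
y_i=d_i\beta+w_i^\top\gamma+\varepsilon_i,\qquad i=1,\dots,n,
\]
with data $\mathbf Y,\mathbf D,\mathbf W$ and error vector $\bm\epsilon$. The matrix $\mathbf W$ has rank $k$ and includes a constant, and $\mathbf M_W$ is the projection off its columns.

\begin{assumption}\label{A1}
Conditionally on $(\mathbf W,\bm\epsilon)$, the variables $d_i-\mu_d$ are independent and symmetric about zero, where $\mu_d$ is known.
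\end{assumption}

Assumption \ref{A1} holds if a binary treatment is assigned by fair coin flips and has a constant effect. It does not restrict the joint distribution of $(\mathbf W,\bm\epsilon)$. Let $\tilde e(b)\equiv\mathbf M_W(\mathbf Y-\mathbf Db)$ be the residuals under the hypothesis $\beta=b$, and, with $0/0\equiv0$, let
\[
T(b)\equiv\frac{\sum_i(d_i-\mu_d)\tilde e_i(b)}{\{\sum_i(d_i-\mu_d)^2\tilde e_i(b)^2\}^{1/2}}.
\]

\begin{theorem}\label{T2}
Let Assumption \ref{A1} hold and write $T\equiv T(\beta)$. Then
\[
\PP(|T|>\sqrt5)\leq0.05,\qquad \PP(|T|>2)\leq0.10,\qquad \PP(|T|>\sqrt3)\leq0.20,\qquad \PP(|T|\geq1.95)\leq\tfrac18,
\]
and the same bounds hold for every sum $S$ in \eqref{S}. The first three fail for some $n$ and $\bm\epsilon$ if the critical value is lowered. The supremum of $\PP(|T|>x)$ equals $1/8$ for every $x\in[1.95,2)$.
\end{theorem}

The proof shows that the lower bounds hold for every binary design whose treated share converges to one half. Complete or stratified randomization therefore cannot justify a smaller constant for this statistic.

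To relate Theorem \ref{T2} to the textbook formula, let $\hat\beta$ be the OLS estimator, RSS the residual sum of squares, $Q\equiv\mathbf D^\top\mathbf M_W\mathbf D$, and $t\equiv(\hat\beta-\beta)/\{\mathrm{RSS}/((n-k-1)Q)\}^{1/2}$.

\begin{corollary}\label{C1}
Let the $d_i\in\{0,1\}$ be fair coin flips independent of $(\mathbf W,\bm\epsilon)$. Then the interval
\[
\hat\beta\pm\sqrt5\,\Big\{\frac{\mathrm{RSS}}{(4Q-5)\,Q}\Big\}^{1/2},
\]
taken to be $\mathbb R$ if $4Q\leq5$, covers $\beta$ with probability at least $0.95$. Moreover, as $n-k\to\infty$, we have $4Q/(n-k)\to_p1$, and the supremum of $\PP(|t|>1.96)$ over all controls and errors tends to $1/8$.
\end{corollary}

Thus the textbook interval becomes valid in every sample once $1.96$ is replaced by $\sqrt5$ and the degrees of freedom by $4Q-5$. Without these changes, its worst-case coverage in large samples is $87.5\%$.

\bigskip\noindent\textsc{Remark}. If $d_i$ is endogenous and an instrument $v_i$ satisfies Assumption \ref{A1}, we may replace $d_i-\mu_d$ by $v_i-\mu_v$ in $T(b)$, leaving $\tilde e(b)$ unchanged. Theorem \ref{T2} then applies to this Anderson--Rubin statistic, however weak the instrument is. \qed

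\bigskip\noindent\textsc{Remark}. For $n>5$ independent observations that are symmetric about zero, Student's statistic equals $S\{(n-1)/(n-S^2)\}^{1/2}$ given their absolute values. Rejecting when it exceeds $\{5(n-1)/(n-5)\}^{1/2}$ in absolute value therefore has level 5\%, whatever the distributions. \qed

\section{Group-Level Randomization}

Suppose now that $y_{i,j}=d_j\beta+w_{i,j}^\top\gamma+\varepsilon_{i,j}$, where $j=1,\dots,n_g$ indexes the groups at which the regressor is assigned. Let $E_j(b)$ be the sum of the null-imposed residuals in group $j$, and define
\[
T_g(b)\equiv\frac{\sum_j(d_j-\mu_d)E_j(b)}{\{\sum_j(d_j-\mu_d)^2E_j(b)^2\}^{1/2}}.
\]

\begin{theorem}\label{T3}
Let Assumption \ref{A1} hold for $(d_j)_{j\leq n_g}$. Then all conclusions of Theorem \ref{T2} hold for $T_g(\beta)$.
\end{theorem}

The theorem places no condition on the number of groups, on their sizes, or on the dependence of the errors within or across them. This is where the finite-sample guarantee is most useful, since a handful of large groups produces exactly the weights for which the normal approximation is poor.

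\newpage\appendix
\begin{center}{\huge Appendix}\end{center}

\section{Proof of the main results}

\noindent\textsc{Preliminaries}. We use two published inequalities, due to Bentkus and Dzindzalieta (2015) and Keller and Klein (2022), respectively:
\begin{gather}
\PP(S\geq x)\leq c_*\G(x)\quad\text{whenever }\textstyle\sum a_i^2\leq1,\qquad c_*\equiv1/(4\G(\sqrt2))\approx3.1787,\tag{BD}\\
\PP(S>1)\leq1/4.\tag{KK}
\end{gather}
For integers $m\geq0$, let
\[
p_m(N)\equiv\frac2\pi\int_0^{\pi/2}\cos^Nt\,\cos(mt)\,dt=\frac{2^{-N}\Gamma(N+1)}{\Gamma(\frac{N+m}2+1)\Gamma(\frac{N-m}2+1)},\qquad H_m(N)\equiv\sqrt N\,p_m(N).
\]
The addition formulas for the sine and one integration by parts give $f_1=1/2$ and
\begin{equation}\label{id}
2f_r(N)=f_{r-1}(N-1)+f_{r+1}(N-1),\quad f_r(N)-f_{r+2}(N)=\tfrac12\int_{N-1}^{N+1}p_r,\quad f_r'(N)=\frac{r-1}{4N}p_{r-1}(N).
\end{equation}
The Gamma form gives
\begin{equation}\label{ratio}
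p_{m+2}(N)=p_m(N)\frac{N-m}{N+m+2},\qquad p_m(N-2)=p_m(N)\frac{N^2-m^2}{N(N-1)}.
\end{equation}
The function $H_0$ increases to $2\phi(0)$, and $H_m(N)=H_0(N)\prod_{j\geq1}(1-m^2/(N+2j)^2)$. Hence, for $N>\max(m-2,0)$,
\begin{equation}\label{H}
H_m\text{ is increasing},\qquad H_m(N)\leq2\phi(0)e^{-m^2/(2N+4)},\qquad(\log H_m)'(N)\geq\frac{m^2(N+4)}{2(N+2)^3}.
\end{equation}
The digamma bounds $\psi(z+\frac12)\geq\log z$ and $\psi(z)\leq\log z-1/(2z)$ give, for $M\equiv N+1>m$,
\begin{equation}\label{slope}
(\log p_m)'(N)\leq-\frac1{2M}-\frac12\log\Big(1-\frac{m^2}{M^2}\Big).
\end{equation}
By \eqref{id},
\begin{equation}\label{V}
V_r'(x)=-\frac{r-1}{2r}H_{r-1}(r^2/x^2).
\end{equation}
Thus $V_r$ is decreasing and convex wherever $r^2/x^2>r-3$. Also $V_r(0+)=1/2$, $V_r\geq0$ on $(0,X_r]$, and $V_r(x)\to\G(x)$ as $r\to\infty$.

Table 1 lists the values of $f_r$ that we need. They were obtained by quadrature from the closed forms above. Every other numerical bound on $V_r$ below is a chord through tabulated points (upper bounds) or a tangent at a tabulated point, with slope \eqref{V} (lower bounds). No numerical search over weights is involved.

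\begin{table}[h]\centering\small
\caption{Values of $f_r(N)=V_r(r/\sqrt N)$, rounded to five decimals and listed as $N$: value.}
\begin{tabular}{c|l}
$r=2$&3: .28566;\ \ 4: .31135\\
3&3: .12271;\ \ 3.04: .12440;\ \ 4: .15908;\ \ 5: .18658;\ \ 9: .25363;\ \ 16: .30923\\
4&3: .03249;\ \ 4: .06181;\ \ 5: .08712;\ \ 6: .10889;\ \ 7: .12774;\ \ 8: .14421;\ \ 16: .22716\\
5&4: .01517;\ \ 5: .03120;\ \ 6: .04715;\ \ 7: .06233;\ \ 8: .07652;\ \ 9: .08968;\ \ 12: .12360;\ \ 13: .13331\\
6&5: .00718;\ \ 6: .01577;\ \ 7: .02529;\ \ 8: .03515;\ \ 9: .04499;\ \ 10: .05463;\ \ 12: .07293\\
7&6: .00343;\ \ 7: .00797;\ \ 8: .01347;\ \ 9: .01959;\ \ 12: .03944;\ \ 13: .04613\\
8&7: .00165;\ \ 8: .00403;\ \ 9: .00714;\ \ $\frac{64}7$: .00763;\ \ 10: .01081;\ \ 11: .01491;\ \ $\frac{64}5$: .02300\\
9&9: .00204;\ \ 10: .00376;\ \ 11: .00592\\
&$f_{10}(12)=.00322$,\ \ $f_{11}(14)=.00264$,\ \ $f_{12}(17)=.00289$,\ \ $f_{15}(25)=.00205$
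\end{tabular}
\end{table}

Define nondecreasing thresholds $t_r\leq X_r$ by
\[
\begin{array}{c|ccccccccc}
r&2&3&4&5,6&7&8&9&10,11,12&\geq13\\\hline
t_r^2&1&X_3^2&X_4^2&6&6.8&64/9&7.5&8&9
\end{array}
\]
To condition on the largest sign, write $a\equiv a_1<1$, $\sigma^2\equiv1-a^2$, $u\equiv ax$ and
\[
S'\equiv(S-a\xi_1)/\sigma,\qquad x_+\equiv(x-a)/\sigma,\qquad x_-\equiv(x+a)/\sigma,\qquad P_\pm\equiv\PP(S'\geq x_\pm).
\]
Then $\PP(S\geq x)=(P_++P_-)/2$, and
\begin{equation}\label{step}
\frac{dx_+}{da}=-\frac{1-u}{\sigma^3},\qquad\frac{dx_-}{da}=\frac{1+u}{\sigma^3},\qquad x_+^2\geq x^2-1,\qquad\frac{\phi(x_-)}{\phi(x_+)}=e^{-2u/\sigma^2}.
\end{equation}
At $a=x/r$ we have $x_\pm=(r\mp1)/\sqrt{N-1}$, where $N\equiv r^2/x^2$.

If the first condition in \eqref{adm} holds for $r$, then it holds for $r-1$ at $(S',x_+)$. It also holds for $r+1$ at $(S',x_-)$, because $a_r+a_{r+1}\leq2a$. If $r\geq3$ and $a\geq x/r$, the second condition is inherited as well. This is immediate when $(r-2)a\leq x$. When $x^2\geq r-2$, it follows from $x_+^2\geq r-3$ and $x_-^2\geq(r+1)^2/(N-1)\geq r-1$. For $r\leq3$, the second condition follows from the first.

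\bigskip\noindent\textsc{Proof of Theorem \ref{T1}}. We prove both parts by induction on the number of nonzero weights. With one weight both probabilities are zero. Since $r$ is admissible for all weights at $X_r$, it suffices to prove (i) for $x\leq X_r$. Lemmas \ref{mono}--\ref{cond} are in Appendix B.

\emph{Step 1: part (i) for $x\leq t_r$.} Only finitely many $r$ are admissible, so we may use descending induction on $r$. If $r+1$ is admissible, the claim follows from Lemma \ref{mono}. Otherwise either $a_1+\dots+a_r\geq x$ or $(r-1)\min(a,1/x)>x$. In both cases $a\geq x/r$, and in the second $N>r+1$. There are four possibilities.

(a) Let $N<r+1$. Then $3\leq r\leq7$ and $a_1+\dots+a_r\geq x$, so $N\geq r$. Lemma \ref{cond} gives
\begin{equation}\label{near}
\PP(S\geq x)\leq2^{-r}+(N-r)\kappa_r,\qquad(\kappa_3,\dots,\kappa_7)=(.023,.019,.014,.009,.006).
\end{equation}
The right side is convex in $x$. The tangent to $V_r+\delta$ at $N=r$ exceeds it at $N=r+1$ and at $N=r$ (at $N=3.04$ if $r=3$), and hence in between.

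(b) Let $r=2$, so that $N\geq4$. Then $P_+\leq1/2$ by symmetry, and $P_-\leq f_3(\max(N-1,3.04))+\delta\leq f_3(N-1)+2\delta$. The claim follows from \eqref{id}.

(c) Let $r\geq3$ and $N\geq r+1$, and suppose that $\bar a\equiv\min(a,1/x)$ satisfies $\bar a^2\leq1/2$. This is automatic for $r\geq4$, since $\bar a^2\leq1/(r-2)$. Let $G_{r+1}$ be the function in Lemma \ref{one}. The induction hypothesis, (BD) and Lemma \ref{dom} give $P_+\leq W_{r-1}(x_+)$ and $P_-\leq G_{r+1}(x_-)+\delta$. By \eqref{step}, replacing $a$ by $\bar a$ can only lower $x_+$ and $x_-$, and it leaves $x_+\leq(r-1)/\sqrt{N-1}\leq X_{r-1}$. Lemma \ref{one} now gives the claim.

(d) Let $r=3$, $1/\sqrt2<a<x$ and $x<\sqrt2$. A chord gives $P_+\leq\frac12-.188\min(x_+,1)+\delta$. By (BD) and the tangent to $V_3$ at $1$, it suffices to show that
\[
c_*\G(x_-)\leq\Lambda\equiv.0092+.188\min(x_+,1)-.4233(x-1).
\]
If $x\geq1$, then $\min(x_+,1)\geq\sqrt{x^2-1}\geq(1+\sqrt2)(x-1)$, so $\Lambda\geq.0092$. If $x\leq1$, then $x_+\geq\sqrt2(x-a)$, so $\Lambda\geq.0092+.265(1-a)$. This settles the case $x_-\geq2.77$, so suppose that $x_-<2.77$.

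If $x\geq1$, then $a<.77$ and $x<1.252$. Hence $x_+\geq(x-.77)/\sqrt{1-.77^2}$ and $\Lambda>.044>c_*\G(1+\sqrt2)\geq c_*\G(x_-)$. If $x\leq1$, then $x_-\geq2a/\sigma$ and $a<.811$. For $a\leq.75$ we get $\Lambda>.075>c_*\G(2)$, and for $a\geq.75$ we get $\Lambda>.059>c_*\G(2.26)$.

\emph{Step 2: part (ii).} Let $\sqrt6<x\leq\sqrt7$. If $a_1+\dots+a_7<x$, then Step 1 applies with $r=8$. Otherwise we use \eqref{near} with $r=7$ when $49/x^2<8$, and Step 1 with $r=7$ when $49/x^2\geq8$. All three bounds are convex in $x$, and each lies below a tangent to $c\G$:
\begin{itemize}
\item The tangent at $\sqrt7$ takes the values $.00965,.01296,.01453$ (rounded down) at $\sqrt7,8/\sqrt{10},7/\sqrt8$. It covers \eqref{near}, and it covers $V_8+\delta$ for $x\geq8/\sqrt{10}$.
\item The tangent at $\sqrt6$ takes the values $.01317,.01575,.01695$ at $8/\sqrt{10},7/\sqrt8,\sqrt6$. It covers $V_7+\delta$, and it covers $V_8+\delta$ for $x\leq8/\sqrt{10}$.
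\end{itemize}
If $x>\sqrt7$, then $x_\pm>\sqrt6$, and it suffices to know that $\G(x_+)+\G(x_-)\leq2\G(x)$. This inequality of Bobkov, G\"otze and Houdr\'e holds for $x\geq\sqrt3$. Indeed, by \eqref{step} the left side decreases in $a$, because for $u<1$ we have $\operatorname{artanh}u=u\sum_ju^{2j}/(2j+1)\geq u\sum_ja^{2j}=u/\sigma^2$.

\emph{Step 3: part (i) for $t_r<x\leq X_r$.} For $r=2$ use (KK). For $r=3,4$ the range is empty. For $r\geq5$ use Step 2 and Lemma \ref{dom}.\QED

\noindent\textsc{Proof of Theorem \ref{T2}}. We have $\tilde e(\beta)=\mathbf M_W\bm\epsilon$. Given $\mathbf W$, $\bm\epsilon$ and the $|d_i-\mu_d|$, the statistic $T$ is therefore zero or a sum of the form \eqref{S}.

For the lower bounds, let the intercept be the only control. Let $\varepsilon_1,\dots,\varepsilon_j$ be independent fair signs, independent of the binary assignment, and let the other errors be zero. If the treated share converges to $1/2$, then $T\to_dj^{-1/2}(\xi_1+\dots+\xi_j)$, which equals $\pm\sqrt j$ with probability $2^{1-j}$. Taking $j=5,4,3$ proves the sharpness claims.

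By symmetry, it remains to bound upper tails of $S$. For $x_0\in\{\sqrt3,2,\sqrt5\}$, choose $x>x_0$ with $\{S>x_0\}=\{S\geq x\}$. Let $\rho$ be the first index with $a_1+\dots+a_\rho\geq x$; if there is none, the probability is zero. Note that $\rho>x_0^2$.

When we apply Lemma \ref{cond}, we use its notation and assume that $R$ is defined, the other case being trivial. Put $g(z)\equiv W_r(z)$ for $r-1\leq z^2<r$ and $3\leq r\leq6$, and $g(z)\equiv c\G(z)$ for $z\geq\sqrt6$. Theorem \ref{T1} gives $\PP(R>z)\leq g(z)$ for $z\geq\sqrt2$. In particular,
\begin{equation}\label{gv}
g\leq.176,\ .1403,\ .0971,\ .0892,\ .0847\qquad\text{at}\qquad z^2=2,\ \tfrac83,\ 3,\ \tfrac{16}5,\ \tfrac{10}3 .
\end{equation}

\emph{Step 1: $x_0=\sqrt3$ and $x_0=2$.} The first case follows from $g(\sqrt3)<.1$. For $x_0=2$ and $\rho\geq6$, the value $r=6$ is admissible and $W_6(2)<.047$. For $\rho=5$ we have $m^2=16/5$. By Lemma \ref{cond}, the squares of $z_4,\dots,z_1$ are at least $2,\frac83,3,\frac{16}5$, and $z_F^2\geq8$ for pairs and $z_F^2\geq24$ for larger sets. Hence $32\,\PP(S\geq x)\leq1+.503+.056<1.6$.

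\emph{Step 2: $x_0=\sqrt5$ and $\rho\geq8$.} We show that if $a_1+\dots+a_{r-1}<x$ and $x^2>r-3$, then $\PP(S\geq x)\leq\gamma_r$, where
\[
(\gamma_5,\gamma_6,\gamma_7,\gamma_8)=(.1347,\ .0775,\ .044,\ .025).
\]
If $r$ is admissible, this follows from $W_r(\sqrt{r-3})\leq.1307,\ .0750,\ .0432,\ .02499$. Otherwise $a>x/(r-2)$, so that $x_->2.138,\ 2.4019,\ 2.6186,\ 2.8112$ for $r=5,6,7,8$. For $r=6,7,8$, Theorem \ref{T1} gives $P_-\leq.0203,\ .0105,\ .0059$, while $P_+\leq\gamma_{r-1}$. Averaging proves the claim for these $r$, given the claim for $r=5$.

Let $r=5$. Then $6$ is admissible for $(S',x_-)$. If $x_-\geq2.42$, then $P_-\leq.0194$, and $P_+\leq1/4$ by (KK), which suffices. Otherwise $a<.575$, so $x_+>1.0257$, the largest weight $b$ of $S'$ is below $.7029$, and $P_-\leq.0372$. It is then enough to show that $P_+\leq.2322$.

If $b\leq x_+/2$, then $P_+\leq W_4(1)<.2292$. If $b>x_+/2$, we condition on one more sign. The new thresholds exceed $.4538$ and $1.7922$, and $3$ and $5$ are admissible for them. Hence $P_+\leq(.3846+.0737)/2+\delta<.2312$.

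\emph{Step 3: $x_0=\sqrt5$ and $\rho=6$.} Here $m^2=10/3$, and we need the sum in \eqref{sum} to be at most $.6$. The squares of $z_5,\dots,z_1$ are at least the five values in \eqref{gv}. If $D\leq.3$, then $z_5\geq1.5597$, and $.176$ improves to $.152$. If $D\geq.3$, then $z_1\geq m\sqrt{1+D^2}+2D/\sqrt{30}>2$, and $.0847$ improves to $.054$. So the singletons contribute at most $.564$. The pairs contribute at most $c\G(\sqrt8)+14c\G(\sqrt{10})<.032$, and larger sets less than $.001$.

\emph{Step 4: $x_0=\sqrt5$ and $\rho=7$.} Here $m^2=10/7$. Let $s\equiv\sqrt{1+D^2}$. Let $U_1,U_2,U_3$ be the contributions to the sum in \eqref{sum} of singletons, pairs and larger sets. We need $U_1+U_2+U_3\leq2.2$.

By Lemma \ref{cond}, $2|F|$ is admissible for $(R,x_F)$. So the term of a singleton is at most $g_1(z_i)$ and that of a pair is at most $g_2(z_F)$, where
\[
g_1(z)\equiv\begin{cases}.502-.188z,&0\leq z<1,\\1/4,&1\leq z<\sqrt2,\\g(z),&z\geq\sqrt2,\end{cases}\qquad\quad
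g_2(z)\equiv\begin{cases}W_4(z),&0\leq z<2,\\g(z),&z\geq2.\end{cases}
\]
Chords from Table 1 give, for $z\geq0$, $\zeta\geq4.8$ and $\zeta'\geq3.22$,
\begin{align}
g_1(z)&\leq.502-.178z+.178(z-2.78)_+,& g_1(z)&\leq.51(1-z/\zeta)^2+10^{-5},\label{m1}\\
g_2(z)&\leq.06(z-3)^2+.0039,&\min\{g_2(z),.1463\}&\leq.1463\Big(\frac{\zeta'-z}{\zeta'-\sqrt2}\Big)^2+.0018.\label{m2}
\end{align}
The bounds on the right need only be checked at $\zeta=4.8$ and $\zeta'=3.22$. Over uniformly chosen sets of size $j$, $z_F$ has mean $jms$. Its variance is $20D^2/21$ for $j=2$ and $8D^2/7$ for $j=3$.

\emph{Larger sets.} Triples satisfy $z_F\geq z_*\equiv3ms-\sqrt{48/7}\,D\geq\sqrt6$. Since $\G'''<0$ on $(1,\infty)$, on $[z_*,\infty)$ the function $\G$ lies below the quadratic that agrees with it at $z_*$ and is tangent to it at $3ms+\sqrt{4/21}\,D$. The two-point law with weights $1/7$ and $6/7$ at these points has the same mean and variance as $z_F$. Sets with $|F|=4$ have $z_F\geq4$, and larger ones have $z_F^2\geq30$. Hence
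\begin{equation}\label{U3}
U_3\leq5c\G(z_*)+30c\G(3ms)+.003,
\end{equation}
where $z_*$ decreases in $D$ on $[0,1]$.

\emph{Pairs.} The first bound in \eqref{m2} gives
\begin{equation}\label{U2a}
U_2\leq21\{.06[(3-2ms)^2+20D^2/21]+.0039\}.
\end{equation}
For $D\geq.7$ we argue differently. All pairs except $\{6,7\}$ have $z_F\geq\sqrt2$, so $g_2(z_F)\leq.1463$. The pair $\{6,7\}$ has $z_F\geq2m(s-D)$, so by a chord its term exceeds $.1463$ by at most $E\equiv.356-.6012(s-D)$. Apply the second bound in \eqref{m2} with $\zeta'=2ms+v/(2ms-\sqrt2)\geq3.22$, where $v\equiv20D^2/21$. This gives
\begin{equation}\label{U2b}
U_2-E\leq3.073\,\frac{v}{v+(2ms-\sqrt2)^2}+.038 .
\end{equation}
The fraction increases for $D\leq1.3$ and never exceeds $10/49$. So $U_2-E\leq.629$ for $D\leq.9$, and $U_2-E\leq.666$ always.

\emph{Singletons.} We have $z_4\geq1$, $z_5\geq ms-\sqrt{16/21}\,D$ and $z_6\geq m(s-D)$. Let $D\leq.4$, so that $z_5\geq.938$ and $z_6\geq.809$. If $z_5\geq1$, then $U_1\leq1.6$. If $z_5<1$, then $D>.27$ and $4z_1>7ms-3>4\sqrt2$. Hence in both cases
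\begin{equation}\label{U1a}
U_1\leq.176+.75+.326+.350=1.602 .
\end{equation}
For $D\leq1.3$, we use the first bound in \eqref{m1}. We have $e_7\leq-D/\sqrt{42}$, and $\sum_i(z_i-2.78)_+$ is at most the maximum over $j\geq0$ of $j(ms-2.78)+2D\sqrt{j(7-j)/7}$, which is attained at $j\leq1$. Therefore
\begin{equation}\label{U1b}
U_1\leq3.012-1.2765s-.0549D+.178(ms+1.852D-2.78)_+ .
\end{equation}
Finally, since $e_1+\dots+e_6\geq0$, the second bound in \eqref{m1} gives, for $\zeta\geq\max(4.8,ms)$,
\begin{equation}\label{U1c}
U_1\leq.51\{6(\zeta-ms)^2+4D^2\}/\zeta^2+.0001 .
\end{equation}
The bounds \eqref{U2a} and \eqref{U1c} are convex in $s$. So is \eqref{U1b} for $D\leq.7$, where its last term vanishes. For $.7\leq D\leq1.3$, the sum of \eqref{U1b} and $E$ decreases in $D$, and $E$ itself is increasing. Evaluating at endpoints, and using \eqref{U3}, we obtain
\[
\begin{array}{c|l|c|c}
D&\text{bounds used}&U_1+U_2\leq&U_3\leq\\\hline
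{[0,.4]}&\eqref{U1a},\eqref{U2a}&1.602+.551&.044\\
{[.4,.7]}&\eqref{U1b},\eqref{U2a}&2.118&.073\\
{[.7,.9]}&\eqref{U1b},\eqref{U2b}&1.459+.629&.085\\
{[.9,1.3]}&\eqref{U1b},\eqref{U2b}&1.422+.666&.089\\
{[1.3,2]}&\eqref{U1c}\text{ with }\zeta=4.8,\ \eqref{U2b}&1.436+.666&.089\\
{[2,\infty)}&\eqref{U1c}\text{ with }\zeta=2.15s,\ \eqref{U2b}&1.402+.666&.089
\end{array}
\]
Every total is below $2.2$. Hence $\PP(S>\sqrt5)\leq3.2/128=.025$.

\emph{Step 5: $x=1.95$.} Define $\rho$ as before. If $\rho\geq5$, then $\PP(S\geq x)\leq W_5(1.95)<1/16$. Otherwise $\rho=4$. In the notation of Lemma \ref{cond} with $x_0=x$, we have $0\leq\Delta\leq.05$, $a_4\geq.295$, and $x_F\geq x_{\{4\}}\geq\sqrt{m^2-3}>4.03$ for $F\neq\emptyset$. Since $\Delta\leq(.05/.54)(2a_4-\Delta)$, it follows that $x_F-\Delta/\tau>3.65$.

Stop the partial sums of $R$ when they first exceed $\Delta/\tau$. By L\'evy's inequality this happens with probability at most $2\pi_0$, where $\pi_0\equiv\PP(R>\Delta/\tau)$, and the overshoot is at most one. So (BD) gives $\PP(R\geq x_F)\leq2\pi_0c_*\G(2.65)\leq.026\pi_0$. Therefore $16\,\PP(S\geq x)\leq1-\pi_0+15(.026)\pi_0\leq1$.\QED

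\noindent\textsc{Proof of Corollary \ref{C1}}. By the Frisch--Waugh--Lovell theorem,
\[
T(b)^2=\frac{4Q^2(\hat\beta-b)^2}{\mathrm{RSS}+Q(\hat\beta-b)^2},
\]
so the stated interval is $\{b:T(b)^2\leq5\}$. Given $\mathbf W$, $4Q$ is a quadratic form in independent signs, with mean $n-k$ and variance at most $2(n-k)$. Since $t^2=(n-k-1)T^2/(4Q-T^2)$ and $\mathbb E[T^2]\leq1$, we have $t-T\to_p0$ uniformly in the controls and errors. The upper bound $1/8$ follows from Theorem \ref{T2}. For the lower bound, let $\mathbf W$ consist of a constant and indicators of $k-1$ units, and use the four-sign example on the remaining units.\QED

\noindent\textsc{Proof of Theorem \ref{T3}}. Each $E_j(\beta)$ is a function of $(\mathbf W,\bm\epsilon)$. Given these and the $|d_j-\mu_d|$, the statistic is zero or has the form \eqref{S}. Groups of size one give sharpness.\QED

\section{Auxiliary lemmas}

\begin{lemma}\label{mono}
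If $r\geq2$ and $0<x\leq t_r$, then $V_{r+1}(x)\leq V_r(x)$.
\end{lemma}

\noindent\textsc{Proof}. The notation in this proof is local. Put $k\equiv1/x^2\geq1/9$, $t\equiv kr$, $N\equiv kr^2$, $N'\equiv k(r+1)^2$ and $s\equiv t-(1-k)/2$, so that $N'=N+1+2s$. Define
\[
q(z)\equiv\frac{rp_r(z)}z,\qquad Q(s)\equiv\int_{N+1}^{N+1+2s}q,\qquad\omega(z)\equiv\frac{z^2-r^2}{r(z-1)}=\frac{z+1}r-\frac{r^2-1}{r(z-1)}.
\]
By \eqref{id} and \eqref{ratio},
\[
f_{r+1}(N')-f_{r+1}(N+1)=\tfrac14Q(s),\qquad f_r(N)-f_{r+1}(N+1)=\tfrac14\int_{N+1}^{N+3}q\,\omega .
\]
So we must show that $Q(s)/Q(1)\leq\omega^*$, where $\omega^*$ is the $q$-weighted mean of $\omega$ on $[N+1,N+3]$.

\emph{Case 1: $s\geq1$.} This covers all $x\leq t_r$ when $r=2$ or $r\geq12$. By \eqref{slope}, on $[N+1,N']$ we have
\[
(\log q)'\leq\lambda\equiv-\tfrac12\log\Big(1-\frac{r^2}{(N+2)^2}\Big)-\frac3{2(N'+1)}.
\]
Hence, provided that $\lambda s<1$,
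\[
\frac{Q(s)}{Q(1)}-1\leq\frac{e^{\lambda s}\sinh(\lambda(s-1))}{\sinh\lambda}\leq(s-1)\frac{e^{2\lambda s}-1}{2\lambda s}\leq\frac{s-1}{1-\lambda s}.
\]
Let $h\equiv3(1-k)/(8t)$ if $k\leq1$, and $h\equiv(1-k)/(2t)$ if $k>1$. Since $h<1$, it suffices to prove that
\begin{equation}\label{two}
\lambda s\leq h\qquad\text{and}\qquad\omega^*-s\geq h(\omega^*-1).
\end{equation}

Write $\theta\equiv1-3k$. Since $t\geq(3-k)/2$, we have $r^2/(N+2)^2\leq1/(t^2+4k)\leq.4$. Also $-\log(1-v)\leq v/\sqrt{1-v}\leq v/(1-.57v)$ for $0\leq v\leq.4$. Therefore
\[
2t^2\lambda\leq\frac{t^2}{t^2+4k-.57}-\frac{3k}J,\qquad J\equiv\frac{N'+1}N=\Big(1+\frac kt\Big)^2+\frac k{t^2}.
\]
The first inequality in \eqref{two} now follows in three ranges of $k$.
\begin{itemize}
\item If $k\geq1$, then $J<3$ and $s\geq t$, which suffices.
\item If $1/5\leq k<1$, then $r\geq3$ and $s\leq t$, and it suffices that $J\leq12k/(1+3k)$. The left side decreases in $k$ and $r$, and the right side increases in $k$. The inequality holds at $k=3/(2r+1)$ for $3\leq r\leq7$, and hence for all relevant $k$ and $r$.
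\item If $k\leq1/5$, then $t\geq1.4$ and $1/J\geq1-2k/t-k/t^2$, so $2t^2\lambda\leq\theta+(8.2k^2+.1)/t$. Multiplying by $s/t$ gives $2t\lambda s\leq\theta+(6.7k^2+2k-.4)/t$. This is at most $\theta+(9k-1)/4=2th$, because $6.7k^2+2k-.4\leq.35(9k-1)$ on $[1/9,1/5]$.
\end{itemize}

For the second inequality, note that $z^{3/2}q(z)$ increases by \eqref{H}. The $q$-weighted mean of $z$ on $[N+1,N+3]$ is therefore at least $N+2-1/(2N+2)$. Bounding the concave increasing function $\omega$ by its chord gives
\[
\omega^*\geq t+e,\qquad e\equiv-\frac\theta t+\frac1{t(N+3)}.
\]
So it suffices that $(1-k)/2+e-h(t-1+e)\geq0$. For $k>1$ this expression equals $e(1-h)+h$, and $e\geq|h|$. For $k\leq1$ it equals $(1-k)/8+h+e(1-h)$, which is nonnegative if $k\geq1/3$. For $k<1/3$, put $b\equiv1/t\leq3/4$. The expression is then
\[
(1-k)\Big\{\frac{1+3b}8-\frac{\theta b}{1-k}+\frac{3\theta b^2}8\Big\}+\frac{b(1-h)}{N+3}.
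\]
The term in braces increases in $k$ and equals $(1-b)(1-2b)/8$ at $k=1/9$. Also $N\leq9/b^2$ and $h\leq b/3$. It remains to see that $b^3(1-b/3)/(1+b^2/3)\geq(1-b)(2b-1)$ for $1/2\leq b\leq3/4$. For $b\leq.56$ the left side exceeds $.09$ and the right side is below $.06$. For $b\geq.56$ the two sides are separated by $1/8$.

\emph{Case 2: $s<1$ and $7\leq r\leq11$.} On $[N+1,N+3]$ we have $10\leq z+2\leq1.5r+4.3$, so \eqref{H} shows that $q$ is increasing there. Hence $Q(s)/Q(1)\leq s$, and $\omega^*$ is at least the unweighted mean of $\omega$. That mean is at least $s$ if and only if
\[
6+r-N/r\geq(r^2-1)\log(1+2/N).
\]
The difference of the two sides increases in $N$ while $s<1$. At $x=t_r$ it exceeds $.2,.2,.2,.05,.7$ for $r=7,\dots,11$.

\emph{Case 3: $s<1$ and $3\leq r\leq6$.} Here $(2r+1)/3<x^2\leq t_r^2$. On this range, the polygon through the tabulated points of $V_{r+1}$ with the first set of $N$ below lies under the maximum of the tangents to $V_r$ at the second set:
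\[
\begin{array}{c|cccc}
r&3&4&5&6\\\hline
V_{r+1}&5,7&4,5,9&6,7,10&8,9,12\\
V_r&3&3,4&4,5&6,7
\end{array}
\]
This completes the proof.\QED

\begin{lemma}\label{dom}
For $r\geq5$ and $t_r\leq x\leq X_r$, we have $c\G(x)\leq V_r(x)+\delta$. Also $c_*\G(X_4)\leq V_4(X_4)+\delta$.
\end{lemma}

\noindent\textsc{Proof}. The last claim reads $.03326\leq.03447$. For $x\geq3.144$ we have $c\G(x)<\delta$ and $V_r(x)\geq0$, so let $x\leq3.144$.

For $r\leq12$, bound $V_r$ below by the maximum of its tangents at
\[
\begin{array}{c|cccccccc}
r&5&6&7&8&9&10&11&12\\\hline
N&4&5,6&6,7&7,8,9&9,10,11&12&14&17
\end{array}
\]
Since $c\G-\delta$ is convex, it suffices to compare at the endpoints and where the tangents cross. The closest comparisons are $.00714>.00710$ for $r=8$ at $x=8/3$, $.00524>.00515$ for $r=7$ near $x=2.747$, and $.00544>.00534$ for $r=9$ at $x=t_9$.

For $r\geq13$ we use the tangent at $3$. Lemma \ref{mono} gives $V_r(3)\geq\G(3)>c\G(3)-\delta$, and $V_r(3)\geq V_{15}(3)>.002$ if $r\leq15$. By \eqref{H} and \eqref{V},
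\[
|V_r'(3)|\leq\phi(3)\exp\Big\{\frac{4.5(2r+17)}{r^2+18}-\frac1r\Big\}.
\]
This is at most $2.61\phi(3)$ for $r\geq13$, and at most $2.11\phi(3)$ for $r\geq16$. In both cases the tangent is nonnegative at $3.144$.\QED

\begin{lemma}\label{one}
Let $r\geq3$ and $N=r^2/x^2\geq r+1$. Put $C\equiv c_*$ if $r=3$ and $C\equiv c$ otherwise. Let $G_{r+1}(z)\equiv V_{r+1}(z)$ for $z\leq X_{r+1}$, and
\[
G_{r+1}(z)\equiv V_{r+1}(X_{r+1})-C\{\G(X_{r+1})-\G(z)\}\qquad\text{for }z>X_{r+1}.
\]
If $x/r\leq a\leq\min\{1/x,x/(r-2)\}$, $a<x$ and $a^2\leq1/2$, then $V_{r-1}(x_+)+G_{r+1}(x_-)\leq2V_r(x)$.
\end{lemma}

\noindent\textsc{Proof}. Equality holds at $a=x/r$ by \eqref{id}. By \eqref{step}, it suffices to show for $u<1$ that
\begin{equation}\label{der}
|G_{r+1}'(x_-)|(1+u)\geq|V_{r-1}'(x_+)|(1-u).
\end{equation}
Put $N_\pm\equiv(r\mp1)^2/x_\pm^2$, $M_\pm\equiv N_\pm+1$ and $v\equiv(r-1)/M_-$. Then $N_+\geq N-1\geq N_-$. Direct calculation gives
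\[
4u-\frac{r^2+1}{M_-}+\frac{(r-2)^2+1}{M_+}=\frac{A_-}{M_-}-\frac{A_+}{M_+},
\]
where $A_-\equiv2r-(ra-x)((r+2)a+x)$ and $A_+\equiv A_--4\{1-a(ra-x)\}$. Since $x\geq(r-2)a$, we have $A_-\geq2r(1-2a^2)\geq0$ and $A_--A_+\geq4(1-2a^2)\geq0$. So the right side is nonnegative, that is,
\begin{equation}\label{uv}
4(u-v)\geq\{(r-2)^2+1\}(1/M_--1/M_+)\geq0 .
\end{equation}
In particular $v<1$ and $N_->r-2$.

Suppose first that $x_-\leq X_{r+1}$. By \eqref{slope}, for $z\geq N_-$ and $M\equiv z+1$,
\[
(\log H_{r-2})'(z)\leq\frac{(r-2)^2+1}{2M^2(1-v^2)}+\frac1{2zM^2}.
\]
Integrating over $[N_-,N_+]$ and using \eqref{uv}, we get
\[
\log\frac{H_{r-2}(N_+)}{H_{r-2}(N_-)}\leq\frac{2(u-v)}{1-v^2}+\frac1{4(r-1)(r-2)}\leq\log\frac{(1+u)(1-v)}{(1-u)(1+v)}+\log\frac{r(r-1)}{(r+1)(r-2)}.
\]
By \eqref{ratio}, $H_r(N_-)=H_{r-2}(N_-)(1-v)/(1+v)$. In view of \eqref{V}, the last display is \eqref{der}.

Suppose next that $x_->X_{r+1}$. Then $N_-<r$, so $u\geq v>(r-1)/(r+1)$. By \eqref{H}, \eqref{V} and $N_+\geq r$,
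\[
\frac{|V_{r-1}'(x_+)|}{\phi(x_+)}\leq L_r\equiv\frac{r-2}{r-1}\exp\Big\{2+\frac1{2r}-\frac8{r+2}\Big\}.
\]
Hence \eqref{der} holds if $CK\geq L_r$, where $K\equiv e^{-2u/\sigma^2}(1+u)/(1-u)$.

For $r=3$, the bound $\sigma^2\geq1/2$ gives $K\geq.344$, while $L_3<.882$. For $r\geq4$ we use $\sigma^2\geq1-u/(r-2)$. The resulting lower bound on $K$ is minimized at $u=2(r-2)/\{(r-2)^2+1\}$ and increases thereafter. For $r=4$ this gives $K\geq.625$, while $L_4<1.472$. For $r\geq5$ we may set $u=(r-1)/(r+1)$, which gives $K\geq re^{-2+2/(r+2)}$. It remains to check that
\[
\log(cr)+\frac{10}{r+2}+\log\frac{r-1}{r-2}-\frac1{2r}\geq4 .
\]
For $5\leq r\leq10$ the left side is at least $4.03$. For $r\geq11$ the first two terms already exceed $4$, and the last two have a positive sum.\QED

\begin{lemma}\label{cond}
Let $\rho\geq3$ satisfy $a_1+\dots+a_{\rho-1}<x\leq a_1+\dots+a_\rho$, and put $\Delta\equiv a_1+\dots+a_\rho-x$ and $\tau^2\equiv\sum_{i>\rho}a_i^2$. If $\tau=0$, then $\PP(S\geq x)=2^{-\rho}$.

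Otherwise let $R\equiv\tau^{-1}\sum_{i>\rho}a_i\xi_i$, and let $x_F\equiv(2\sum_{i\in F}a_i-\Delta)/\tau$ for $F\subset\{1,\dots,\rho\}$. Then $2|F|$ is admissible for $(R,x_F)$ when $F\neq\emptyset$, and
\begin{equation}\label{sum}
2^\rho\,\PP(S\geq x)=\sum_F\PP(R\geq x_F)\leq1+\sum_{F\neq\emptyset,\{\rho\}}\PP(R\geq x_F).
\end{equation}
Next, let $0<x_0\leq x$ with $x_0^2\geq\rho-2$, and let $\bar a$ be the mean of $a_1,\dots,a_\rho$. Put
\[
m\equiv\frac2{\sqrt{\rho^2/x_0^2-\rho}},\qquad e_i\equiv\frac{a_i-\bar a}\tau,\qquad D^2\equiv\sum_{i\leq\rho}e_i^2,\qquad z_i\equiv m\sqrt{1+D^2}+2e_i,\qquad z_F\equiv\sum_{i\in F}z_i .
\]
For $j\equiv|F|\geq1$ we have $x_F\geq z_F$, strictly if $x>x_0$. Moreover,
\[
z_F\geq jm\sqrt{1+D^2}-\nu D\geq\sqrt{j^2m^2-\nu^2},
\]
the last step when $jm\geq\nu$. Here we may take $\nu^2=4j(\rho-j)/\rho$ for every $F$, $\nu^2=4(i-1)/\{\rho(\rho-i+1)\}$ for $F=\{i\}$, and $\nu^2=6-16/\rho$ for pairs other than $\{\rho-1,\rho\}$.

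Finally, \eqref{near} holds for $r=\rho\leq7$ and $N<r+1$.
\end{lemma}

\noindent\textsc{Proof}. Condition on the set $F$ of negative signs among the first $\rho$. Since $\Delta<a_\rho$, we have $\tau x_F>(2j-1)a_\rho$, which gives admissibility and the claim for $\tau=0$. Also $x_{\{\rho\}}>-x_\emptyset$, so by symmetry these two terms add up to at most one.

Since $\tau^2(1+D^2)=1-\rho\bar a^2$,
\[
x_F=\sqrt{1+D^2}\;\frac{x-(\rho-2j)\bar a}{\sqrt{1-\rho\bar a^2}}+2\sum_{i\in F}e_i .
\]
After $x$ is replaced by $x_0$, the fraction increases in $\bar a\geq x_0/\rho$, because $\rho\bar ax_0\geq\rho-2j$. At $\bar a=x_0/\rho$ it equals $jm$. This proves $x_F\geq z_F$.

The $e_i$ are decreasing and add up to zero. The three values of $\nu$ follow from the Cauchy--Schwarz inequality, applied to $\sum_{i\in F}e_i$, to the mean of $e_i,\dots,e_\rho$, and to $e_{\rho-2}+e_{\rho-1}+2e_\rho$, respectively. Minimizing over $D$ gives the square root.

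For \eqref{near}, take $x_0=x$ and $\eta\equiv N-r\in(0,1)$, so that $m^2=4/\eta$. Since $e^{z/2}\G(\sqrt z)$ is decreasing,
\[
\G\big(\sqrt{4j^2/\eta-\nu^2}\big)\leq e^{-2j^2(1/\eta-1)}\,\G\big(\sqrt{4j^2-\nu^2}\big)\leq\eta\,\G\big(\sqrt{4j^2-\nu^2}\big).
\]
Apply (BD) to each term of \eqref{sum}, using the second value of $\nu$ for singletons and the first for the other sets. For $r=3,\dots,7$, the sum is at most $\eta$ times $.182$, $.299$, $.417$, $.537$ and $.658$. Dividing by $2^r$ gives \eqref{near}.\hfill$Q.E.D.$

\end{document}
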